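\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title[Log-concavity of flat arrangement polynomials]{An elementary proof of log-concavity for flat arrangement polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Gao and Yuan that the coefficients of a flat arrangement polynomial satisfy a rank-dependent quadratic inequality, and hence are log-concave. The coefficients are weighted counts of the vertices on the levels of a hyperplane arrangement. We solve one Laplace equation on the graph formed by three adjacent levels, and estimate the solution by the Cauchy--Schwarz inequality. The proof needs no mixed volumes, no Alexandrov--Fenchel inequality, and no algebraic geometry.
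\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section-introduction}

Flat arrangement polynomials bring together coefficient problems from knot theory and graph enumeration. Fox conjectured that the absolute values of the Alexander coefficients of an alternating knot are trapezoidal \cite{Fox62}. For special alternating links, Hafner, M\'esz\'aros, and Vidinas showed that they are log-concave \cite{HMV24}. They conjectured the same for the Murasugi--Stoimenow polynomial of an Eulerian digraph \cite{MS03,HMV25}. K\'alm\'an, M\'esz\'aros, and Postnikov identified both polynomials as instances of an invariant of flat vector arrangements due to Li and Postnikov \cite{KMP25}.

Gao and Yuan deduced trapezoidality for all flat arrangements from the $g$-theorem \cite{GY26a}. They then proved a quadratic inequality stronger than log-concavity, by expressing the coefficients as mixed volumes and applying the Alexandrov--Fenchel inequality \cite{GY26b}. Setiabrata independently obtained log-concavity through toric geometry \cite{Set26}.

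In this paper we prove the full theorem of Gao and Yuan directly from the sum over bases that defines the polynomial. The tools are linear algebra and the Cauchy--Schwarz inequality.

\subsection{The main coefficient inequality}

Fix a real vector space $V$ of dimension $d\geq1$ with a volume form $\det$. A \emph{flat arrangement} is a spanning list $A=(a_1,\dots,a_N)$ in $V$ on which some $\varphi\in V^*$ takes the constant value $1$. Repeated vectors are allowed. Put $r=N-d$. We call $B\subset\{1,\dots,N\}$ a \emph{basis} if $(a_j)_{j\in B}$ is a basis of $V$, and give it the weight $w(B)=|\det(a_j:j\in B)|$.

A vector $\rho\in\R^N$ is \emph{generic} if $\langle\rho,c\rangle\neq0$ for every nonzero linear relation $\sum_jc_ja_j=0$ of minimal support. For a basis $B$ and $j\notin B$, let $c^{B,j}$ be the relation supported in $B\cup\{j\}$ with $j$th entry $1$. Set
\[
\Ext(B)=\{j\notin B\mid\langle\rho,c^{B,j}\rangle>0\},\qquad \ext(B)=|\Ext(B)|,
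\]
and let $\B_i$ be the set of bases with $\ext(B)=i$. The \emph{flat arrangement polynomial} is
\[
f_A(t)=\sum_Bw(B)t^{\ext(B)}=\sum_i\alpha_it^i,\qquad \alpha_i=\sum_{B\in\B_i}w(B).
\]
Thus $\alpha_i=0$ unless $0\leq i\leq r$. The polynomial does not depend on the generic vector $\rho$ \cite[Theorem 3.4]{KMP25}; we reprove this below.

\begin{theorem}[{\cite[Theorem 1.1]{GY26b}}]\label{thm-main}
For $0\leq i\leq r$ we have $\alpha_i=\alpha_{r-i}>0$ and
\begin{equation}\label{eq-quadratic}
d\alpha_i^2\geq\alpha_i(\alpha_{i-1}+\alpha_{i+1})+(d-2)\alpha_{i-1}\alpha_{i+1}.
\end{equation}
For $0<i<r$ we have $\alpha_i^2\geq\alpha_{i-1}\alpha_{i+1}$, with equality if and only if $\alpha_{i-1}=\alpha_i=\alpha_{i+1}$. Consequently $f_A$ has degree $r$, and its coefficients increase strictly to a single centered plateau and then decrease strictly. They are all equal when $d=1$.
\end{theorem}

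\subsection{A discrete Bochner inequality}

Consider the affine functions
\[
\sigma_j(y)=\rho_j+y(a_j),\qquad y\in V^*.
\]
Their zero sets form a hyperplane arrangement in $V^*$. As we check in Section \ref{subsection-faces}, it has one vertex $y_B$ for each basis $B$, and we identify $B$ with $y_B$. The edges at $B$ leave in the $2d$ directions $\pm\ell_j$, where $(\ell_j)_{j\in B}$ is the basis dual to $(a_j)_{j\in B}$.

Let $g$ be a real function on the vertices. Extend it to be affine on each bounded edge and constant on each unbounded edge. Write $g_j^\pm(B)$ for its derivative at $B$ along the vector $\pm\ell_j$, and put
\[
U(B)=\sum_{j\in B}g_j^+(B),\qquad D(B)=\sum_{j\in B}g_j^-(B).
\]
We regard $g_j^++g_j^-$ as a second derivative of $g$, and $U+D$ as its Laplacian.

\begin{theorem}\label{thm-bochner}
Suppose $d\geq2$. For every $g$ and every integer $i$,
\begin{equation}\label{eq-bochner}
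\sum_{B\in\B_i}w\sum_{j\in B}(g_j^++g_j^-)^2\leq\sum_{\B_{i-1}}wU^2+2\sum_{\B_i}wUD+\sum_{\B_{i+1}}wD^2.
\end{equation}
\end{theorem}

Inequality \eqref{eq-quadratic} follows by choosing $g$ so that $U$, $U+D$, and $D$ are constant on $\B_{i-1}$, $\B_i$, and $\B_{i+1}$, respectively.

\subsection{Relation to earlier proofs}

The proof in \cite{GY26b} subdivides Minkowski sums of projected hypersimplices, classifies the cells that contribute to their mixed volumes, evaluates three mixed volumes of hypersimplices, and then invokes Alexandrov--Fenchel. The proof of ordinary log-concavity in \cite{Set26} uses a Gr\"obner degeneration of a Lawrence toric variety, Huh's theorem on classes of irreducible varieties \cite[Theorem 21]{Huh12}, and rational approximation. None of these steps occurs here. In exchange, we do not obtain the mixed-volume formulas of \cite[Theorems 1.3 and 1.4]{GY26b}. The power concavity and the applications to digraphs and links in that paper are deduced there from Theorem \ref{thm-main}, so they too become independent of Alexandrov--Fenchel.

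Several of our ideas come from elsewhere. The hyperplane arrangement is dual to the zonotopal tilings used in \cite{GPW22,KMP25}, and the $\sigma_j$ are essentially the scores of \cite[Section 4.2]{GY26b}. The strategy is a discrete version of Reilly's proof of Minkowski's inequality \cite{Rei80}, developed further by Kolesnikov and Milman \cite{KM18}. In that method one solves a Neumann problem and combines an integrated Bochner formula with $|\nabla^2g|^2\geq(\Delta g)^2/d$. A different Bochner method proves Alexandrov--Fenchel itself \cite{SvH19}. For bounded polygons, Lemma \ref{lemma-polygon} is a form of Minkowski's inequality for mixed areas, with area written as a signed sum over vertices as in \cite{Law91}. These sources serve only as motivation. What we add is the level-by-level inequality \eqref{eq-bochner} and the derivation of Theorem \ref{thm-main} from it.

\subsection{Organization}

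Section \ref{section-levels} describes the hyperplane arrangement and proves a connectivity lemma. Section \ref{section-bochner} proves Theorem \ref{thm-bochner}, and Section \ref{section-inequalities} deduces Theorem \ref{thm-main}. We assume $d\geq2$ in Sections \ref{section-levels} and \ref{section-bochner}.

\section{Levels of the hyperplane arrangement}\label{section-levels}

\subsection{Vertices, edges, and polygons}\label{subsection-faces}

A \emph{face} is a maximal nonempty subset of $V^*$ on which each $\sigma_j$ has constant sign. Its \emph{level} is the number of $\sigma_j$ that are positive on it. Faces of dimension $0$, $1$, and $2$ are called vertices, edges, and polygons.

Every linear relation $c$ among the $a_j$ satisfies $\sum_jc_j\sigma_j(y)=\langle\rho,c\rangle$. By genericity, the vectors $a_j$ with $\sigma_j(y)=0$ are therefore independent for every $y$. So the vertices correspond to the bases, with $\sigma_j(y_B)=0$ exactly for $j\in B$. Taking $c=c^{B,j}$ gives $\sigma_j(y_B)=\langle\rho,c^{B,j}\rangle$ for $j\notin B$. Hence $\B_h$ is the set of vertices of level $h$.

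Near a vertex $B\in\B_h$, the functions $\sigma_j$ with $j\in B$ are coordinates, and the others keep their signs. This gives the following description of the faces at $B$.
\begin{itemize}
\item There are $d$ \emph{up edges}, with directions $\ell_j$ and level $h+1$.
\item There are $d$ \emph{down edges}, with directions $-\ell_j$ and level $h$.
\item There is one polygon for each pair $\{\pm\ell_j,\pm\ell_k\}$ with $j\neq k$. Its level is $h$ plus the number of plus signs. We call the pair its \emph{corner} at $B$.
\end{itemize}
In particular, the endpoints of an edge of level $h$ lie in $\B_{h-1}\cup\B_h$. Flatness says that at every vertex
\begin{equation}\label{eq-flat}
\sum_{j\in B}\ell_j=\varphi.
\end{equation}

\subsection{Invariance, symmetry, and positivity}

The facts in the next lemma are known. The formula in its proof is equivalent to \cite[Proposition 5.2]{GY26a}.

\begin{lemma}\label{lemma-basic}
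The numbers $\alpha_i$ do not depend on $\rho$, and $\alpha_i=\alpha_{r-i}>0$ for $0\leq i\leq r$.
\end{lemma}

\begin{proof}
Let $S$ index a spanning subfamily, and lift each $a_j$, $j\in S$, to height $\rho_j$. The lower facets of the lifted convex hull lie on the graphs of the functions $-y_B$ for which $B\subset S$ and $\sigma_j(y_B)>0$ for all $j\in S\setminus B$. Their projections triangulate $\conv(a_j:j\in S)$. Coning from the origin, we get
\[
d!\vol\conv(0,a_j:j\in S)=\sum_{B\,:\,B\subset S\subset B\cup\Ext(B)}w(B).
\]
Multiply by $t^{|S|-d}$ and sum over $S$. The right side becomes $f_A(1+t)$, and the left side does not involve $\rho$.

Replacing $\rho$ by $-\rho$ changes $\ext(B)$ to $r-\ext(B)$, so $\alpha_i=\alpha_{r-i}$. Finally, fix a basis $B$. Take $\rho$ to be zero on $B$, positive on $i$ other labels, and negative on the rest. After a small generic perturbation $\ext(B)=i$, so $\alpha_i\geq w(B)>0$.
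\end{proof}

\subsection{Connectivity of three consecutive levels}

Let $\Gamma_i$ be the graph with vertex set $\B_{i-1}\cup\B_i\cup\B_{i+1}$ whose edges are the bounded edges of levels $i$ and $i+1$.

\begin{lemma}\label{lemma-connected}
For each $0\leq i\leq r$, there is a generic $\rho$ for which $\Gamma_i$ is connected.
\end{lemma}

\begin{proof}
We first show that, for any $\rho$, each $B\in\B_{i+1}$ is joined in $\Gamma_i$ to a vertex of level $i$. Fix $k\in\Ext(B)$. By \eqref{eq-flat}, the derivatives of $\sigma_k$ along the down edges at $B$ sum to $-1$, so $\sigma_k$ strictly decreases along one of them. This edge is bounded, since $\sigma_k$ is positive on it. Its other end $B'$ either has level $i$ or satisfies $\Ext(B')=\Ext(B)$. In the second case we repeat the step with the same $k$. The process stops because $\sigma_k$ keeps decreasing.

Now we use induction on $r$. For $r=0$ there is only one vertex. Let $r\geq1$. The substitution $(\rho,y)\mapsto(-\rho,-y)$ exchanges $\Gamma_i$ and $\Gamma_{r-i}$, so we may assume $i\geq1$. Relabel so that $A'=(a_1,\dots,a_{N-1})$ spans $V$, and choose $\rho_1,\dots,\rho_{N-1}$ so that the graph $\Gamma_{i-1}$ of $A'$ is connected. Call the vertices for $A'$ \emph{old}. Choose $\rho_N$ so large that $\rho$ is generic and $\sigma_N>0$ at all old vertices. The old vertices and the bounded edges for $A'$ then persist, with levels raised by one. Hence the old vertices of $\Gamma_i$ lie in one component.

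It remains to join to this component each $B\in\B_{i-1}\cup\B_i$ with $N\in B$. The up edge in direction $\ell_N$ has level $i$ or $i+1$. It lies on the line where $\sigma_j=0$ for all $j\in B\setminus\{N\}$. This line contains an old vertex, because $B\setminus\{N\}$ extends to a basis of $A'$. That vertex has $\sigma_N>0$, so it lies in direction $\ell_N$ from $B$. The edge is therefore bounded, and its other end has $\sigma_N>0$ and is old.
\end{proof}

\section{The Bochner inequality}\label{section-bochner}

We prove an inequality for a single polygon, and then sum it over all polygons of one level.

\subsection{An inequality for polygons}

Let $\Pi$ be a convex polygon in the $(x,z)$-plane, possibly unbounded, with at least one vertex and no vertical side. Let $g$ be a continuous function on its boundary that is affine on each side and constant on each unbounded side. At a vertex $P$, let $\kappa_P>0$ be the absolute difference of the values of $dz/dx$ on the two sides. Let $\mu_P$ be the absolute difference of the values of $dg/dx$. Call $P$ a \emph{tip} if both sides leave it to the left, or both to the right.

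\begin{lemma}\label{lemma-polygon}
We have
\[
\sum_{P\text{ a tip}}\frac{\mu_P^2}{\kappa_P}\leq\sum_{P\text{ not a tip}}\frac{\mu_P^2}{\kappa_P}.
\]
\end{lemma}

\begin{proof}
There is nothing to prove if $\Pi$ has no tip. Otherwise, after a reflection and a translation, its leftmost point is a tip $L$ with $x(L)=0$. Let $G(x)$ be the value of $g$ at the upper boundary point over $x$ minus its value at the lower one. Define $Z(x)\geq0$ in the same way from the coordinate $z$. These piecewise affine functions vanish at $0$, and $|G'(0)|=\mu_L$ and $Z'(0)=\kappa_L$. A vertex $P$ that is not a tip contributes a jump $\pm\mu_P$ to $G'$ at $x(P)$. By convexity, it contributes a jump $-\kappa_P$ to $Z'$.

We claim that
\begin{equation}\label{eq-tip}
\mu_L\leq\sum_P\lambda_P\mu_P,\qquad\kappa_L\geq\sum_P\lambda_P\kappa_P,
\end{equation}
where $P$ runs over the vertices that are not tips and $\lambda_P\geq0$ is chosen as follows. If $\Pi$ is bounded, it has one more tip $R$. Then $G$ and $Z$ vanish at $x(R)$, which gives \eqref{eq-tip} with $\lambda_P=1-x(P)/x(R)$. If $\Pi$ is unbounded, then $L$ is the only tip. For large $x$ we have $G'=0$ and $Z'\geq0$, which gives \eqref{eq-tip} with $\lambda_P=1$.

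By \eqref{eq-tip} and Cauchy--Schwarz,
\[
\frac{\mu_L^2}{\kappa_L}\leq\sum_P\lambda_P\frac{\mu_P^2}{\kappa_P}.
\]
This settles the unbounded case. In the bounded case, add the same inequality for $R$, in which $\lambda_P$ is replaced by $1-\lambda_P$.
\end{proof}

\subsection{Summation over one level}

\begin{proof}[Proof of Theorem \ref{thm-bochner}]
No $\ell_j$ vanishes on $\ker\varphi$, since $\ell_j(a_j-a_k)=1$ for $k\in B\setminus\{j\}$. So we can choose $\xi\in\ker\varphi$ such that, at every vertex $B$, all the numbers $\xi_j=\ell_j(\xi)$ are nonzero. By \eqref{eq-flat},
\begin{equation}\label{eq-sum-zero}
\sum_{j\in B}\xi_j=0.
\end{equation}
Put $x(y)=y(\xi)$. For an edge direction $e=\pm\ell_j$ at $B$, let $x_e=\pm\xi_j$ and $g_e=g_j^\pm(B)$ be the derivatives of $x$ and $g$ along $e$. To a corner $\{e,e'\}$ at $B$ we assign the number
\[
Q=w(B)\,x_ex_{e'}\left(\frac{g_e}{x_e}-\frac{g_{e'}}{x_{e'}}\right)^2.
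\]
We will sum $Q$ over all corners of polygons of level $i+1$ in two ways.

First fix a polygon $\Pi$ with a corner, and let $I$ be the set of $d-2$ labels $j$ with $\sigma_j=0$ on $\Pi$. Write $a_I$ for the list of the corresponding vectors. By its choice, $\xi$ is not in their span, so there is $\eta\in V$ with $\det(a_I,\xi,\eta)=1$. Then $x$ and $z(y)=y(\eta)$ are affine coordinates on the plane of $\Pi$. At a vertex $B=I\cup\{j,k\}$ of $\Pi$, put $\eta_j=\ell_j(\eta)$ and $\eta_k=\ell_k(\eta)$. Expanding $\xi$ and $\eta$ in the basis $B$ gives
\[
w(B)\,|\xi_j\eta_k-\xi_k\eta_j|=1.
\]
The two sides at $B$ have slopes $\eta_j/\xi_j$ and $\eta_k/\xi_k$, so $1/\kappa_B=w(B)|\xi_j\xi_k|$. Hence $Q=\pm\mu_B^2/\kappa_B$, with the plus sign exactly when $B$ is a tip. By Lemma \ref{lemma-polygon}, the sum of $Q$ over the corners of $\Pi$ is at most zero. Therefore the total sum is at most zero.

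Next we group the corners by vertex. For any real numbers $p_j$ and $q_k$, expanding the square and using \eqref{eq-sum-zero} gives
\begin{equation}\label{eq-lagrange}
\sum_{j,k\in B}\xi_j\xi_k\left(\frac{p_j}{\xi_j}-\frac{q_k}{\xi_k}\right)^2=-2\sum_{j\in B}p_j\sum_{k\in B}q_k.
\end{equation}
The terms with $j=k$ are $(p_j-q_j)^2$. Only three levels of vertices have corners of level $i+1$.
\begin{itemize}
\item At $B\in\B_{i-1}$, these corners are the unordered pairs $\{\ell_j,\ell_k\}$. Taking $p=q=g^+$ in \eqref{eq-lagrange}, we see that they contribute $-wU^2$.
\item At $B\in\B_{i+1}$, they are the unordered pairs $\{-\ell_j,-\ell_k\}$. Taking $p=q=g^-$, we see that they contribute $-wD^2$.
\item At $B\in\B_i$, they are the pairs $\{\ell_j,-\ell_k\}$, one for each ordered pair $j\neq k$. For $p=g^+$ and $q=-g^-$, the number $Q$ is $-w$ times the $(j,k)$ term of \eqref{eq-lagrange}. They contribute $w\sum_j(g_j^++g_j^-)^2-2wUD$.
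\end{itemize}
The sum of these contributions is the left side of \eqref{eq-bochner} minus the right side.
\end{proof}

\section{Coefficient inequalities}\label{section-inequalities}

\subsection{The Laplace equation}

Let $e$ be a bounded edge with endpoints $B=F\cup\{j\}$ and $B'=F\cup\{k\}$. By Cramer's rule, the functionals $w(B)\ell_j$ at $B$ and $w(B')\ell_k$ at $B'$ both equal $\pm\det(a_F,\cdot\,)$. Define $\gamma_e>0$ by $\gamma_e(y_{B'}-y_B)=\pm\det(a_F,\cdot\,)$. The weighted derivatives of $g$ along $e$ at its two ends are then
\[
w(B)g_j^\pm(B)=\gamma_e\bigl(g(B')-g(B)\bigr),\qquad w(B')g_k^\pm(B')=\gamma_e\bigl(g(B)-g(B')\bigr),
\]
where each sign is the one that points into $e$. Unbounded edges have derivative zero. Summing over the edges of level $h$ therefore gives
\begin{equation}\label{eq-conservation}
\sum_{\B_{h-1}}wU+\sum_{\B_h}wD=0.
\end{equation}
The same formulas show that the weighted graph Laplacian of $\Gamma_i$,
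\[
(\mathcal{L}g)(B)=\sum_{e=BB'\text{ in }\Gamma_i}\gamma_e\bigl(g(B')-g(B)\bigr),
\]
equals $wU$ on $\B_{i-1}$, $w(U+D)$ on $\B_i$, and $wD$ on $\B_{i+1}$. The operator $\mathcal{L}$ is symmetric. If $\Gamma_i$ is connected, its kernel consists of the constants, so its image contains every function with sum zero.

\subsection{The quadratic inequality and its consequences}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $d=1$, the $a_j$ coincide and the $\rho_j$ are distinct. Each $\B_i$ with $0\leq i\leq r$ then consists of one basis, and all $\alpha_i$ in this range are equal and positive. Inequality \eqref{eq-quadratic} reads $(\alpha_i-\alpha_{i-1})(\alpha_i-\alpha_{i+1})\geq0$, so all the assertions hold.

Let $d\geq2$. Lemma \ref{lemma-basic} gives positivity, symmetry, and the degree. Fix $0\leq i\leq r$, write $\alpha_-,\alpha,\alpha_+$ for $\alpha_{i-1},\alpha_i,\alpha_{i+1}$, and choose $\rho$ as in Lemma \ref{lemma-connected}. Given $u,v\in\R$, define $m$ by $\alpha_-u+\alpha m+\alpha_+v=0$. Solving the Laplace equation on $\Gamma_i$, we find $g$ with
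\[
U=u\ \text{ on }\B_{i-1},\qquad U+D=m\ \text{ on }\B_i,\qquad D=v\ \text{ on }\B_{i+1}.
\]
The values of $g$ outside $\Gamma_i$ play no role and may be taken to be zero.

By \eqref{eq-conservation} with $h=i$ and $h=i+1$, the $w$-weighted means of $D$ and $U$ over $\B_i$ are
\[
\overline{D}=-\alpha_-u/\alpha,\qquad\overline{U}=-\alpha_+v/\alpha.
\]
Since $U+D$ is constant on $\B_i$, we have $D-\overline{D}=-(U-\overline{U})$ there, and so
\[
\sum_{\B_i}wUD=\alpha\,\overline{U}\,\overline{D}-\sum_{\B_i}w(U-\overline{U})^2\leq\frac{\alpha_-\alpha_+uv}{\alpha}.
\]
By Cauchy--Schwarz, $\sum_j(g_j^++g_j^-)^2\geq m^2/d$ on $\B_i$. Theorem \ref{thm-bochner} now gives
\[
\frac{(\alpha_-u+\alpha_+v)^2}{d\alpha}\leq\alpha_-u^2+\frac{2\alpha_-\alpha_+uv}{\alpha}+\alpha_+v^2.
\]
Equivalently, for all $u,v\in\R$,
\begin{equation}\label{eq-form}
\alpha_-(d\alpha-\alpha_-)u^2+2(d-1)\alpha_-\alpha_+uv+\alpha_+(d\alpha-\alpha_+)v^2\geq0.
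\end{equation}
If $\alpha_-\alpha_+>0$, the discriminant condition for \eqref{eq-form} is
\[
(d\alpha-\alpha_-)(d\alpha-\alpha_+)\geq(d-1)^2\alpha_-\alpha_+.
\]
After expanding and dividing by $d$, this is \eqref{eq-quadratic}. If $\alpha_-=0$, then \eqref{eq-form} gives $\alpha_+\leq d\alpha$, which is again \eqref{eq-quadratic}. The case $\alpha_+=0$ is symmetric.

For log-concavity, let $0<i<r$ and suppose that $\alpha^2\leq\alpha_-\alpha_+$. Then
\begin{equation}\label{eq-amgm}
\alpha_-+\alpha_+\geq2\sqrt{\alpha_-\alpha_+}\geq2\alpha
\end{equation}
and $(d-2)\alpha_-\alpha_+\geq(d-2)\alpha^2$. So \eqref{eq-quadratic} forces equality throughout \eqref{eq-amgm}, that is, $\alpha_-=\alpha=\alpha_+$. This proves log-concavity and identifies the equality case.

Finally, the ratios $R_j=\alpha_j/\alpha_{j-1}$, $1\leq j\leq r$, are nonincreasing and satisfy $R_jR_{r+1-j}=1$. For some $q\geq0$, the first $q$ ratios therefore exceed $1$, the last $q$ are less than $1$, and the rest equal $1$. Hence
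\[
\alpha_0<\dots<\alpha_q=\dots=\alpha_{r-q}>\dots>\alpha_r.\qedhere
\]
\end{proof}

\end{document}
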